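\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[matrix,arrow]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Ktop}{K^{\mathrm{top}}}

\title[Exact crossed products and mapping cones]{Exact crossed products, mapping cones, and the Baum-Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baum, Guentner and Willett that there is a unique minimal exact and Morita compatible crossed product. Every step is an application of one universal property. We also simplify their proof that this crossed product can satisfy the Baum-Connes conjecture where the reduced one does not. Our example is a mapping cone. It works for every exact crossed product and every countable group that weakly contains an expander, and it needs neither large girth nor a-T-menability.
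\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable, locally compact group. According to the Baum-Connes conjecture with coefficients \cite{BCH}, the assembly map
\[
\mu_\red:\Ktop_*(G;A)\to K_*(A\rtimes_\red G)
\]
should be bijective whatever the $G$-$C^*$-algebra $A$. Higson, Lafforgue and Skandalis \cite{HLS} disproved this using Gromov's monster groups, which contain expanders. For such a group the right hand side is not a half exact functor of $A$, while the left hand side always is.

Baum, Guentner and Willett \cite{BGW} responded by changing the right hand side. Their proposal rests on two results.
\begin{enumerate}[(i)]
\item There is a unique minimal exact and Morita compatible crossed product $\rtimes_\E$. This is \cite[Theorem 3.8]{BGW}, where the part about exactness is credited to Kirchberg.
\item If a finitely generated group $G$ contains a coarsely embedded expander of large girth, then there is a separable commutative $G$-$C^*$-algebra for which the assembly map for $\rtimes_\E$ is an isomorphism and $\mu_\red$ is not surjective \cite[Section 7]{BGW}.
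\end{enumerate}
The first is the main theorem, as it is what defines the reformulated conjecture. The second shows that the reformulation gains something. Our purpose is to give short proofs of both.

The proof of (i) in \cite{BGW} encodes a crossed product by subsets of the spectra of maximal crossed products. It establishes criteria for functoriality, exactness and Morita compatibility in those terms, and then intersects the subsets. Kaliszewski, Landstad and Quigg \cite[Theorem 4.22]{KLQ} prove an analogue for coaction functors, with ideals in place of spectra and an exactness criterion for $3\times3$ diagrams. Buss, Echterhoff and Willett \cite{BEW2} build the smallest exact crossed product from below; that construction is longer, and their erratum reports a gap in the proof of Morita compatibility. For discrete groups, Kranz and Siebenand \cite{KS} describe the closely related minimal exact correspondence functor using theorems of Kirchberg on tensor products.

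We keep the idea, from \cite{BGW}, of taking an infimum, but we use no criteria and no representation theory. Each of the required properties says that some $*$-homomorphism \emph{out of} a crossed product is well defined, and a statement of that kind passes to the infimum by definition. Even injectivity on ideals takes this form if the target is allowed to be a multiplier algebra. (For the link between ideals and multipliers, compare \cite[Section 3]{BEW1}.)

The proof of (ii) in \cite{BGW} develops a descent functor in $E$-theory, derives a-T-menability of a boundary action from large girth, and applies Tu's theorem \cite{Tu}. Non-surjectivity is quoted from Willett and Yu \cite{WY}. We avoid all four steps by choosing a different coefficient algebra: we attach a half-open collar to the boundary, after which the boundary contributes nothing to any exact theory. The ingredients are known. The projection that we use is essentially that of \cite[Section 7]{HLS}, and mapping cones are a familiar way to turn a failure of exactness into a failure of surjectivity; see the double cone argument, due to Ozawa, in \cite[Section 9.3.3]{GJV}. What we add is the observation that one cone gives both halves of (ii), under weaker hypotheses on the group and on the crossed product.

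\subsection*{Outline of the paper}
Section \ref{defs} contains the definitions and the standard facts about assembly that we quote. Statement (i) is proved in Section \ref{minimal}. In Section \ref{cones} we study assembly for mapping cones, and in Section \ref{monsters} we deduce statement (ii). Section \ref{remarks} discusses the scope of the arguments. No result of \cite{BGW} is used in any proof.

\section{Crossed products and assembly maps}\label{defs}

For a $G$-$C^*$-algebra $A$, let $A\rtimes_\alg G$ be the convolution $*$-algebra $C_c(G,A)$. The next two definitions are those of \cite{BGW}.

\begin{definition}
A \emph{crossed product} $\tau$ assigns to each $G$-$C^*$-algebra $A$ a $C^*$-norm on $A\rtimes_\alg G$ with
\[
\|\cdot\|_\red\le\|\cdot\|_\tau\le\|\cdot\|_\mx,
\]
in such a way that every equivariant $*$-homomorphism $A\to B$ induces a contraction $A\rtimes_\alg G\to B\rtimes_\alg G$. The completion is denoted $A\rtimes_\tau G$, or $A_\tau$ for short. Crossed products are ordered by comparing their norms.
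\end{definition}

Let $\Lambda$ be the sum of countably infinitely many copies of the regular representation of $G$, and let $\K_G$ be the compact operators on its Hilbert space, with the conjugation action. Write $u_g$ for the canonical unitary multipliers of a crossed product. The covariant pair $a\otimes T\mapsto a\otimes T$, $g\mapsto u_g\otimes\Lambda_g$ integrates to the standard untwisting isomorphism
\[
\Phi:(A\otimes\K_G)_\mx\to A_\mx\otimes\K_G.
\]

\begin{definition}
A crossed product $\tau$ is \emph{exact} if the functor $A\mapsto A_\tau$ preserves short exact sequences. It is \emph{Morita compatible} if $\Phi$ induces an isomorphism $(A\otimes\K_G)_\tau\cong A_\tau\otimes\K_G$ for every $A$.
\end{definition}

The maximal crossed product is exact \cite[Proposition 12]{Green}, and it is Morita compatible because $\Phi$ is an isomorphism.

As in \cite{BGW}, we define $\Ktop_*$ by equivariant $E$-theory. The \emph{$\tau$-assembly map} is the maximal assembly map followed by the map induced by the quotient $A_\mx\to A_\tau$:
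\[
\mu_\tau:\Ktop_*(G;A)\to K_*(A_\mx)\to K_*(A_\tau).
\]
In Section \ref{cones} we need two facts about it, for countable discrete $G$ and separable coefficients.
\begin{enumerate}[(a)]
\item The functor $\Ktop_*(G;\cdot)$ is invariant under equivariant homotopy and takes short exact sequences to six-term exact sequences. The map $\mu_\mx$, and hence each $\mu_\tau$, is natural for equivariant $*$-homomorphisms \cite[Chapters 6 and 10]{GHT}.
\item The map $\mu_\mx$ is an isomorphism for the algebra $c_0(\N\times G)$, where $G$ translates the second variable. This is the simplest case of the corresponding result for proper algebras \cite[Chapter 13]{GHT}.
\end{enumerate}

\section{The minimal exact and Morita compatible crossed product}\label{minimal}

In this section $G$ is any locally compact group, and $C^*$-algebras need not be separable. We say that a $*$-homomorphism defined on $A_\mx$ \emph{descends} to a quotient of $A_\mx$ if it factors through the quotient map.

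\begin{theorem}\label{main}
There is an exact and Morita compatible crossed product $\E$ that is dominated by every exact and Morita compatible crossed product. In particular, $\E$ is the unique minimal crossed product with these two properties.
\end{theorem}

\begin{proof}
Let $\sigma$ range over the exact and Morita compatible crossed products; the maximal one is among them. Let $N(A)$ be the closed ideal of $A_\mx$ generated by the kernels of the maps $A_\mx\to A_\sigma$, and put $A_\E=A_\mx/N(A)$. By definition,
\begin{equation}\label{up}
\begin{gathered}
\text{a $*$-homomorphism on $A_\mx$ descends to $A_\E$}\\
\text{if and only if it descends to every $A_\sigma$.}
\end{gathered}
\end{equation}
In particular there are quotient maps $A_\sigma\to A_\E\to A_\red$. Thus $A_\E$ is a completion of $A\rtimes_\alg G$ lying above the reduced one and below every $A_\sigma$. Four things remain to be checked.

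\smallskip
\emph{Functoriality.} Let $A\to B$ be an equivariant $*$-homomorphism. The map $A_\mx\to B_\mx\to B_\E$ descends to $A_\sigma\to B_\sigma\to B_\E$ for every $\sigma$. By \eqref{up} it descends to $A_\E$.

\smallskip
\emph{Exactness on the left.} Let $0\to I\to A\to Q\to0$ be a short exact sequence of $G$-$C^*$-algebras. For every $\sigma$, the algebra $I_\sigma$ is an ideal in $A_\sigma$ and has $I_\E$ as a quotient, so there are $*$-homomorphisms
\[
A_\sigma\to\M(I_\sigma)\to\M(I_\E).
\]
These all give the same map on $A_\mx$, since in each case $A\rtimes_\alg G$ acts on $I\rtimes_\alg G$ by convolution. By \eqref{up} we obtain $A_\E\to\M(I_\E)$. The composite $I_\E\to A_\E\to\M(I_\E)$ is the canonical inclusion, so $I_\E\to A_\E$ is injective.

\smallskip
\emph{Exactness in the middle and on the right.} The subalgebra $I_\E$ of $A_\E$ is an ideal, being the image of $I_\mx$, and functoriality gives a surjection $A_\E/I_\E\to Q_\E$. In the other direction, exactness of $\sigma$ gives
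\[
Q_\sigma=A_\sigma/I_\sigma\to A_\E/I_\E.
\]
These all give the same map on $Q_\mx=A_\mx/I_\mx$. By \eqref{up} we obtain $Q_\E\to A_\E/I_\E$, which is inverse to that surjection.

\smallskip
\emph{Morita compatibility.} The kernel of $A_\mx\otimes\K_G\to A_\E\otimes\K_G$ is $N(A)\otimes\K_G$, so we must show that
\[
\Phi(N(A\otimes\K_G))=N(A)\otimes\K_G.
\]
The inclusion $\subseteq$ is \eqref{up}, applied to the maps
\[
(A\otimes\K_G)_\sigma\xrightarrow{\ \Phi\ }A_\sigma\otimes\K_G\to A_\E\otimes\K_G.
\]
For the other inclusion, let $e\in\K_G$ be a rank one projection, and apply \eqref{up} to the $*$-homomorphisms
\[
A_\sigma\xrightarrow{x\mapsto x\otimes e}A_\sigma\otimes\K_G\xrightarrow{\ \Phi^{-1}\ }(A\otimes\K_G)_\sigma\to(A\otimes\K_G)_\E.
\]
It gives $\Phi^{-1}(N(A)\otimes e)\subseteq N(A\otimes\K_G)$. This suffices, as the rank one projections span a dense subspace of $\K_G$.
\end{proof}

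\section{Proving the conjecture for mapping cones}\label{cones}

From now on $G$ is a countable discrete group. We use the following elementary properties of its reduced crossed product; see \cite[Section 4.1]{BO}. It preserves inclusions, and commutes with tensoring by $C_0[0,1)$ with the trivial action. It acts faithfully in the regular representation induced from any faithful representation of the coefficients. Its elements are determined by their Fourier coefficients.

Let $G$ act on functions on $\N\times G$ by $(s\cdot a)(n,g)=a(n,gs)$, and put
\[
I=c_0(\N\times G).
\]
The elements $\delta_{(n,g)}u_{g^{-1}h}$ form a system of matrix units for each $n$, the different systems are orthogonal, and together they span a dense subalgebra of every $I_\tau$. Hence
\begin{equation}\label{compacts}
I_\tau=\bigoplus_{n\in\N}\K(\ell^2(G))\quad\text{for every crossed product $\tau$.}
\end{equation}

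Let $A$ be a separable $G$-$C^*$-algebra containing $I$ as an invariant ideal, and let $q:A\to Q=A/I$ be the quotient map. Write $CQ=C_0([0,1),Q)$, with $G$ acting pointwise.

\begin{definition}\label{cone}
The \emph{mapping cone} of $q$ is the $G$-$C^*$-algebra
\[
B=\{(a,f)\in A\oplus CQ\mid f(0)=q(a)\}.
\]
Define $\iota:I\to B$ by $\iota(a)=(a,0)$, and $\pi:B\to A$ by $\pi(a,f)=a$.
\end{definition}

\begin{proposition}\label{assembly}
With coefficients in $B$, the map $\mu_\tau$ is an isomorphism for every exact crossed product $\tau$, and the image of $\mu_\red$ is $\iota_*(K_*(I_\red))$.
\end{proposition}

\begin{proof}
Projection to the second coordinate gives a short exact sequence
\begin{equation}\label{ses}
0\to I\xrightarrow{\ \iota\ }B\to CQ\to0.
\end{equation}
Extend functions in $CQ$ by zero to $[0,\infty)$. The translations $f\mapsto f(\cdot+t)$, $0\le t\le1$, are an equivariant homotopy from the identity of $CQ$ to zero. So $\Ktop_*(G;CQ)=0$ by fact (a). For any crossed product $\tau$, the induced endomorphisms of $(CQ)_\tau$ are contractions, and they depend continuously on $t$ on finite sums $\sum f_gu_g$. They are therefore also a homotopy, and $K_*((CQ)_\tau)=0$.

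Now consider the commutative square
\[
\xymatrix{
\Ktop_*(G;I)\ar[r]^-{\mu_\tau}\ar[d]_{\iota_*}&K_*(I_\tau)\ar[d]^{\iota_*}\\
\Ktop_*(G;B)\ar[r]^-{\mu_\tau}&K_*(B_\tau).}
\]
The top arrow is an isomorphism by fact (b) and \eqref{compacts}. The left arrow is an isomorphism by the six-term sequence of \eqref{ses}. So the other two arrows have the same image, and the case $\tau=\red$ is the second claim. If $\tau$ is exact, then \eqref{ses} remains exact after taking crossed products, and the six-term sequence in $K$-theory shows that the right arrow is an isomorphism. Hence so is the bottom arrow.
\end{proof}

The reduced crossed product of the cone may contain more than $I$ accounts for.

\begin{lemma}\label{lift}
If a projection $p\in A_\red$ maps to zero in $Q_\red$, then $p=\pi(\tilde p)$ for some projection $\tilde p\in B_\red$.
\end{lemma}

\begin{proof}
We have an inclusion $B_\red\subseteq A_\red\oplus C_0([0,1),Q_\red)$. For each $x\in A\rtimes_\alg G$, the pair $(x,\ t\mapsto(1-t)q(x))$ belongs to $B\rtimes_\alg G$. As $x$ tends to $p$, this pair tends to $\tilde p=(p,0)$.
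\end{proof}

\section{Examples from groups containing expanders}\label{monsters}

An \emph{expander} is a sequence $(X_n)$ of finite connected graphs, with $|X_n|\to\infty$ and all degrees at most some $D$, for which there is $c>1$ such that every $F\subseteq X_n$ with $|F|\le|X_n|/2$ has at least $c|F|$ vertices in its $1$-neighborhood. The Laplacian on $\ell^2(X_n)$ is given by
\[
(\Delta_n\xi)(x)=\sum_{y\sim x}(\xi(x)-\xi(y)),
\]
and its kernel consists of the constant functions. By the discrete Cheeger inequality \cite[Section 4.2]{Lub}, there is $\varepsilon\in(0,2D)$ such that every $\Delta_n$ has spectrum in $\{0\}\cup[\varepsilon,2D]$.

\begin{definition}\label{weak}
The group $G$ \emph{weakly contains} the expander $(X_n)$ if there are maps $f_n:X_n\to G$ and a finite set $S\subseteq G$ such that
\begin{enumerate}[(i)]
\item $f_n(x)^{-1}f_n(y)\in S$ whenever $x,y\in X_n$ are equal or adjacent;
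\item the numbers $\eta_n=\max_{g\in G}|f_n^{-1}(g)|/|X_n|$ tend to zero.
\end{enumerate}
\end{definition}

Such groups exist \cite{Gromov,AD,Osajda}. A coarse embedding of an expander into a finitely generated group satisfies both conditions. Indeed, it sends adjacent vertices a bounded distance apart, and its fibers in the graphs $X_n$ have uniformly bounded diameter, hence uniformly bounded size. So Definition \ref{weak} covers the `special Gromov monsters' of \cite{BGW}.

Let $L=\ell^\infty(\N,c_0(G))$. This is a $G$-$C^*$-algebra of functions on $\N\times G$ that contains $I$ as an ideal. The formula
\[
(\rho_n(au_s)\xi)(g)=a(n,g)\xi(gs)
\]
defines a representation $\rho_n:L_\red\to\K(\ell^2(G))$, equivalent to the regular representation induced from evaluation at any point of $\{n\}\times G$. The point evaluations are jointly faithful on $L$, so $\|x\|=\sup_n\|\rho_n(x)\|$ for $x\in L_\red$. The Fourier coefficient of $x$ at $s$ is the function whose value at $(n,g)$ is the matrix entry $\rho_n(x)(g,gs)$. On $I_\red$, the $\rho_n$ are the coordinate maps in \eqref{compacts}.

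The next lemma is a version of the construction in \cite[Section 7]{HLS}.

\begin{lemma}\label{ghost}
Suppose that $G$ weakly contains an expander. Then there are a separable invariant $C^*$-subalgebra $A$ of $L$ containing $I$, and a projection $p\in A_\red$, such that every $\rho_n(p)$ has rank one and $p$ maps to zero in $(A/I)_\red$.
\end{lemma}

\begin{proof}
Let $V_n:\ell^2(G)\to\ell^2(X_n)$ be the partial isometry that sends $\delta_g$ to the normalized characteristic function of $f_n^{-1}(g)$, or to zero if this set is empty. Let $e_n$ be the projection onto the constants in $\ell^2(X_n)$, and put
\[
T_n=V_n^*\Big(1-\frac{\Delta_n}{2D}\Big)V_n,\qquad p_n=V_n^*e_nV_n.
\]
The constants lie in the range of $V_n$, so $V_nV_n^*e_n=e_n$. It follows that $p_n$ is a rank one projection and that $T_np_n=p_nT_n=p_n$. The spectral gap gives $\|T_n-p_n\|\le r$, where $r=1-\varepsilon/(2D)<1$. Hence
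\begin{equation}\label{gap}
\|T_n^k-p_n\|=\|(T_n-p_n)^k\|\le r^k\qquad(k\ge1).
\end{equation}

The matrix of $T_n$ has finitely many non-zero entries, and $T_n(g,gs)=0$ for $s\notin S$ by Definition \ref{weak}(i). So the functions $a_s(n,g)=T_n(g,gs)$ belong to $L$, and $T=\sum_{s\in S}a_su_s$ satisfies $\rho_n(T)=T_n$ for all $n$. Let $A$ be the separable $C^*$-algebra generated by $I$ and the translates of the $a_s$. By \eqref{gap}, the powers $T^k$ converge in $A_\red$ to a projection $p$ with $\rho_n(p)=p_n$.

For any $s\in G$, the Fourier coefficient of $p$ at $s$ is
\[
(n,g)\mapsto p_n(g,gs)=\frac{|f_n^{-1}(g)|^{1/2}\,|f_n^{-1}(gs)|^{1/2}}{|X_n|}.
\]
For each $n$ this is finitely supported in $g$ and bounded by $\eta_n$, so it belongs to $I$. The image of $p$ in $(A/I)_\red$ thus has no non-zero Fourier coefficient, and is zero.
\end{proof}

\begin{theorem}\label{example}
Let $G$ be a countable group that weakly contains an expander. There is a separable commutative $G$-$C^*$-algebra $B$ such that
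\[
\mu_\tau:\Ktop_*(G;B)\to K_*(B\rtimes_\tau G)
\]
is an isomorphism for every exact crossed product $\tau$, in particular for $\tau=\E$, and is not surjective for $\tau=\red$.
\end{theorem}

\begin{proof}
Take $A$ and $p$ from Lemma \ref{ghost}, and let $B$ be the mapping cone of $A\to A/I$. It is separable and commutative, and Proposition \ref{assembly} gives the claim about exact crossed products.

Let $\tilde p\in B_\red$ be the projection from Lemma \ref{lift}, and suppose that its class lies in the image of $\mu_\red$. By Proposition \ref{assembly}, $[\tilde p]=\iota_*(z)$ for some
\[
z=(z_n)\in K_0(I_\red)=\bigoplus_{n\in\N}\Z.
\]
Apply $(\rho_n\circ\pi)_*$. Since $\pi\circ\iota$ is the inclusion of $I$ in $A$, we get $z_n=\operatorname{rank}\rho_n(p)=1$ for every $n$. This is impossible, as $z$ is finitely supported.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{Other classes of crossed products}
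The proof of Theorem \ref{main} applies to any non-empty family of crossed products, and treats exactness and Morita compatibility separately. Omitting its last step therefore yields the smallest exact crossed product, the subject of \cite{BEW2}. Theorem \ref{example} holds for that functor too, whether or not it is Morita compatible.

\subsection{The choice of coefficients}
Theorem \ref{example} strengthens statement (ii) of the introduction, but its algebra is not the one in \cite[Corollary 7.10]{BGW}. Both are extensions of a commutative algebra by a proper ideal. In \cite{BGW} the quotient carries an a-T-menable action, while here it is equivariantly contractible. We have not reproved that a-T-menability result, nor the isomorphism for that particular algebra. Our method also leaves open whether $\mu_\E$ is an isomorphism for the algebra $A$ of Lemma \ref{ghost}, before the cone is attached.

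\end{document}
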